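# Multiuser MIMO Sum Capacity with Imperfect Channel State Feedback: A Constant Gap and a Log-Log Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fading broadcast channel with $M$ transmit antennas, $M$ single-antenna users and SNR $P$, whose transmitter knows the channel up to a Gaussian error of variance $\sigma^2$. For errors that are independent across channel uses, we show that the sum capacity is
$$M\ln(1+P)-(M-1)\ln(1+\sigma^2P)+O(1)$$
whenever $\sigma^2$ is below a negative power of $\ln P$. This includes $\sigma^2=P^{-\alpha}$ for every $\alpha>0$, where only the multiplexing gain was known. We also show that the formula fails for coarser feedback. For fixed $0<\sigma<1$, a constellation modeled on planar Kakeya sets exceeds the single-user capacity by an amount of order $\ln\ln P$, and this order is optimal. For two users we find the exponent of $\ln P$ at which the transition occurs, and the exact coefficient of $\ln\ln P$.

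## I. Introduction

Caire, Jindal, Kobayashi and Ravindran [1] studied a base station (BS) that learns the channels of $M$ user terminals (UTs) through training and feedback and then applies zero-forcing (ZF) beamforming. If the channel state information at the transmitter (CSIT) has a Gaussian error of variance $\sigma^2$, their rate gap bound [1, Thm. 2] guarantees the sum rate
$$M\ln(1+P)-M\ln(1+\sigma^2P)-O(1).\tag{1}$$
They left open how much better an arbitrary scheme can do.

The leading order has since been settled. Rate splitting, which superposes a common stream on the ZF streams, achieves the multiplexing gain $1+(M-1)\alpha$ when $\sigma^2=P^{-\alpha}$, $0\le\alpha\le1$ [4]–[6]. Davoodi and Jafar [3] proved the matching converse by counting *aligned image sets*. The case $\alpha=0$ had been conjectured by Lapidoth, Shamai and Wigger [2]. The converse in [3] is stated up to $o(\ln P)$, and the counting itself loses a term of order $\ln\ln P$. Constant-gap results exist for perfect CSIT [8] and for two users with delayed CSIT [7]. We know of none for a noisy current estimate with $\sigma^2P$ unbounded and $\sigma<1$.

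### A. Contributions of this work

- We determine the sum capacity within a constant when $\sigma^2$ is polylogarithmically small. In this range, the optimal form of (1) has $M-1$ in place of the second $M$, and rate splitting attains it.
- We show that a hypothesis on $\sigma$ is necessary. For fixed $\sigma$, the sum capacity is $\ln P+\Theta(\ln\ln P)$. The $\ln\ln P$ term in the aligned image sets bound therefore reflects a real multiuser gain.
- For two users, we show that the transition is at $\sigma^2=(\ln P)^{-1+o(1)}$. For fixed $\sigma$, we identify the coefficient of $\ln\ln P$ as half an average total variation distance.

Several tools are adapted from earlier work. The constellation is a complex version of the digit constructions of Besicovitch (Kakeya) sets due to Keich [9] and Bishop [10]. Lemma 2 is an entropy form of the count in [3] and of Kaufman's energy argument [11]; see also [12]. Lemma 3 uses the summation device behind Lenglart's domination inequality [13]. The proofs do not rely on results from these papers.

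Section II gives the model and Section III the bounds. Section IV applies them to analog feedback, and Section V treats two users with fixed $\sigma$. Proofs are in the appendices.

## II. System Model

UT $k\in\{1,\dots,M\}$, $M\ge2$, receives
$$y_k=\mathbf h_k^{\mathsf H}\mathbf x+z_k,\qquad \mathbf h_k=\hat{\mathbf h}_k+\mathbf e_k .$$
Here $z_k\sim\mathcal{CN}(0,1)$, $\hat{\mathbf h}_k\sim\mathcal{CN}(0,(1-\sigma^2)\mathbf I)$ and $\mathbf e_k\sim\mathcal{CN}(0,\sigma^2\mathbf I)$ are all independent, and $0<\sigma<1$. The input satisfies $\mathbb E\|\mathbf x\|^2\le P$, averaged over time, messages and estimates. Put $\hat{\mathbf H}=[\hat{\mathbf h}_1,\dots,\hat{\mathbf h}_M]$.

### A. Channel state information

Let $C$ be the sum capacity, for independent messages $W_1,\dots,W_M$, in the following setting. The channel is i.i.d. across channel uses. The BS knows the whole sequence $\hat{\mathbf H}^n$ and receives no other feedback. UT $k$ knows $\hat{\mathbf H}^n$ and $\mathbf h_k^n$. By symmetry and time sharing, the largest equal per-user rate is $C/M$.

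Theorems 1 and 2 also hold under the weaker assumptions of [1]. There the fading is constant over frames of any length, and each UT sees only $\beta_1\ge1$ common pilots per antenna and $\beta_2\ge1$ dedicated pilots per beam. As in [1], pilot overhead is not charged. The upper bounds require independent errors across the symbols of a codeword. Under block fading, they apply to codewords that use one symbol per frame.

### B. Notation

Rates are in nats. The letter $c$ denotes positive constants that depend only on $M$ and may change between occurrences. Define
$$a=\ln\frac1{\sigma^2},\qquad L=\ln(e+\sigma^2P),\qquad \ell=\ln L,$$
$$C_0=M\ln(1+P)-(M-1)\ln(1+\sigma^2P).$$
When $\sigma^2P\ge1$,
$$|C_0-\ln P-(M-1)a|\le c.\tag{2}$$

## III. Bounds on the Sum Capacity

All three theorems in this section hold for every $P>0$ and $0<\sigma<1$.

### A. Lower bounds

The first bound is the rate of the known rate-splitting scheme [4]–[6], with training included.

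**Theorem 1.** $C\ge C_0-c$.

*Proof:* See Appendix I. □

The second bound uses a new scheme.

**Theorem 2.**
$$C\ge C_0+\frac{M-1}{M}\left(\frac{1-\sigma}{1+\sigma}\,\ell-(M-1)a\right)-c .$$

*Proof:* See Appendix II. □

The scheme serves one UT at a time with a constellation whose binary digits point in slowly changing directions. At an unintended UT, with high probability for small $\sigma$, the digits at some scale nearly collapse onto a line. The BS need not know which scale this is. The interference then fills only a fraction of order $1/L$ of the signal space, and a common message uses the rest.

### B. Upper bound

**Theorem 3.**
$$C\le C_0+\frac{M-1}{M}\Big[(M-1)\ell+\ln(1+\ell)-a\Big]^++c .$$

*Proof:* See Appendices III and IV. □

The proof shows that any code that compresses interference in this way must also fill the signal levels just above the noise with interference. These are the levels that carry the ZF streams. With accurate CSIT, losing them costs more than the compression gains.

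### C. Comparison of the bounds

**Corollary 1.**

1. If $\sigma^2L^{M-1}(1+\ln L)\le1$, then $|C-C_0|\le c$. In particular, if $\sigma^2=\Theta(P^{-\alpha})$ with $0<\alpha\le1$, then
$$C=(1+(M-1)\alpha)\ln P+O(1).$$
2. If $\sigma$ stays bounded away from $1$ and $\sigma^{2(M-1)}L\to\infty$, then $C-C_0\to\infty$.
3. If $\sigma$ stays bounded away from $0$ and $1$, then $C=\ln P+\Theta(\ln\ln P)$.
4. For $M=2$,
$$\Big|C-C_0-\tfrac12\big[\ln(\sigma^2L)\big]^+\Big|\le\sigma\ell+\tfrac12\ln(1+\ell)+c .$$

*Proof:* Parts 1, 3 and 4 follow directly from Theorems 1–3, using $\frac{1-\sigma}{1+\sigma}\ge1-2\sigma$. For part 2, consider the bracket in Theorem 2. If $\sigma\ell\le1$, it is at least $\ln(\sigma^{2(M-1)}L)-2$. Otherwise $a\le2\ln\ell$, and it is at least a positive multiple of $\ell$ minus $2(M-1)\ln\ell$. □

## IV. Channel State Feedback over an AWGN Channel

For analog feedback with $\beta_{\rm fb}$ channel uses per coefficient and uplink SNR $P_u$, the CSIT error is Gaussian with variance [1, Sec. IV-A]
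$$\sigma^2=\frac1{1+\beta_{\rm fb}P_u}+\frac{\beta_{\rm fb}P_u}{(1+\beta_{\rm fb}P_u)(1+\beta_1P)} .$$
Fix $\beta_1$ and $\beta_{\rm fb}$. Corollary 1 gives three regimes.

- If $P_u\propto P$, then ZF is within a constant of capacity, as already follows from [1].
- If $P_u=P^\alpha$ with $0<\alpha<1$, then $C$ exceeds (1) by $(1-\alpha)\ln P+O(1)$. Rate splitting is within a constant of $C$.
- If $P_u$ is fixed, then $C$ exceeds $C_0$ by $\Theta(\ln\ln P)$.

## V. Two Users with Fixed CSIT Accuracy

For fixed $\sigma$, Theorems 2 and 3 give different coefficients of $\ln\ln P$. For $M=2$, the case considered in [2], this gap can be closed.

Let $\nu_k$ be the conditional law, given $\hat{\mathbf h}_k$, of the complex line spanned by $\mathbf h_k$. Set
$$d(\hat{\mathbf H})=\sup_\Omega|\nu_1(\Omega)-\nu_2(\Omega)|,\qquad D(\sigma)=\mathbb E\,d(\hat{\mathbf H}).$$

**Theorem 4.** For $M=2$ and fixed $0<\sigma<1$, as $P\to\infty$,
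$$C=\ln P+\Big(\tfrac12D(\sigma)+o(1)\Big)\ln\ln P .$$

*Proof:* See Appendix V. □

## VI. Conclusions

Rate splitting is within a constant of the sum capacity once the CSIT error is polylogarithmically small. With coarser CSIT, structured signaling gains an unbounded amount.

Some questions remain open. For $M\ge3$, we place the critical exponent $\eta$ in $\sigma^2=(\ln P)^{-\eta}$ only between $1/(M-1)$ and $M-1$, and we do not determine the coefficient of $\ln\ln P$. For $M=2$, a term of order $\ln\ln\ln P$ remains near the transition. Our converse does not cover quantized feedback, or joint coding over many symbols that share one channel realization.

## Appendix I: Proof of Theorem 1

**Training.** In the schemes of Theorems 1 and 2, a UT receives $y=\sum_i g_iu_i+z$. The $g_i$ are its coefficients for the first antenna and for at most $M$ unit-norm beams. The data $u$ are independent of the channel and pilots, and $\mathbb E|u_i|^2\le P$.

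Dividing the pilot observations by their amplitudes gives estimates with $\mathbb E|g_i-\hat g_i|^2\le1/P$. For any parts $U,U'$ of the data,
$$I(U;y|g,U')-I(U;y|\hat g,U')=I(U;g|y,\hat g,U')\le I(g;y|\hat g,u)\le\ln\big(1+(M+1)^2\big).$$
Thus each decoding stage loses at most a constant, and we may assume $g$ known. For longer frames, we interleave codewords across frames.

**Rates.** Send a common symbol $V\sim\mathcal{CN}(0,P/2)$ from the first antenna. Send independent Gaussian private symbols, each of power $q=P/(2M(1+\sigma^2P))$, on unit beams $\mathbf v_k$ orthogonal to $\hat{\mathbf h}_j$, $j\ne k$. Then $\mathbf h_k^{\mathsf H}\mathbf v_k\sim\mathcal{CN}(0,1)$, and the cross coefficients have variance $\sigma^2$.

For $g\sim\mathcal{CN}(0,1)$ and $\rho>0$, we have $\mathbb E\ln(1+\rho|g|^2)\ge\ln(1+\rho)-1$. By this and Jensen's inequality, every UT decodes the common message at rate $\ln(1+P)-\ln(1+q)-c$. It then decodes its private message at rate $\ln(1+q)-c$. The result follows from $1+q\ge(1+P)/(2M(1+\sigma^2P))$. □

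## Appendix II: Proof of Theorem 2

### A. The constellation

Fix an integer $m\ge2$ and $\gamma_*>0$. Define $\gamma_0,\dots,\gamma_{m-1}$ by
$$\frac{\gamma_i}{1+\gamma_i}=\frac i{m-1}\cdot\frac{\gamma_*}{1+\gamma_*}.$$
This sequence is convex and increases from $0$ to $\gamma_*$. Let $\epsilon_i$ be i.i.d. uniform on $\{\pm1\pm\sqrt{-1}\}$, and set
$$s_1=\sum_{i=0}^{m-1}2^i\epsilon_i,\qquad s_2=\sum_{i=0}^{m-1}2^i\gamma_i\bar\epsilon_i,\qquad \Phi(\xi)=I(\epsilon;\,s_1+s_2/\xi+Z),$$
where $Z\sim\mathcal{CN}(0,1)$. Clearly $\Phi\le m\ln4$.

**Lemma 1.**

(a) If $0<|\xi|\le\gamma_*$, then $\Phi(\xi)\le m\ln4-\ln m+2\ln\frac{(1+|\xi|)^2}{|\xi|}+c$.

(b) If $|\xi|>\gamma_*$, then $\Phi(\xi)\ge m\ln4-c+c\ln(1-\gamma_*/|\xi|)$.

(c) If $\xi$ is random with density at most $\Gamma/\gamma_*^2$, then
$$\mathbb E\big[(m\ln4-\Phi(\xi))\mathbf 1\{|\xi|\le\gamma_*\}\big]\le\Pr(|\xi|\le\gamma_*)\ln m+\ln(1+\Gamma)+c .$$

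*Proof:* Let $\gamma=|\xi|$ and define the real-linear maps $T_iw=w+\gamma_i\bar w/\xi$. The observation is $Y=\sum_i2^iT_i\epsilon_i+Z$.

(a) The map $Tw=w+\gamma\bar w/\xi$ has real rank one and norm $2$. Let $i_0$ be the largest index with $\gamma_{i_0}\le\gamma$, and let $\lambda=(1+\gamma)^2/\gamma$. For $i\le i_0$,
$$\|T_i-T\|=\frac{\gamma-\gamma_i}\gamma\le\lambda\,\frac{i_0+1-i}{m-1}.$$
Hence $\sum_{i\le i_0}2^iT_i\epsilon_i$ lies in a rectangle with sides $c\lambda2^{i_0}$ and $c\lambda2^{i_0}/m$. Both sides are bounded below, because $\lambda\ge(1+\gamma)/\gamma\ge(m-1)/(i_0+1)$.

Given the higher digits, $Y$ therefore carries at most $\ln(\lambda^24^{i_0}/m)+c$ nats. The higher digits have entropy $(m-1-i_0)\ln4$. Adding the two terms proves (a).

(b) Put $g_i=1-\gamma_i/\gamma$, $g_{-1}=1$ and $g=g_{m-1}$, so that $\|T_i^{-1}\|=1/g_i$. Reveal $\zeta=\lceil|Z|\rceil$, which has bounded entropy. Given the digits above $i$, subtract their contribution from $Y$ and apply $T_i^{-1}$. By convexity of $(\gamma_i)$, the result is $S_i=\sum_{i'\le i}2^{i'}\epsilon_{i'}$ plus an error of modulus at most
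$$r_i=\frac{c\,2^i(g_{i-1}-g_i)+\zeta}{g_i}.$$
The real and imaginary parts of $S_i$ are uniform on the odd integers in $(-2^{i+1},2^{i+1})$, and their signs give $\epsilon_i$. So $\epsilon_i$ is determined unless an observed part has modulus at most $r_i$. The decoder can recognize this event, and its probability given $\zeta$ is at most $4r_i2^{-i}$. By the chain rule,
$$H(\epsilon|Y)\le c+c\,\mathbb E\sum_i\Big(\min\Big\{1,\frac{g_{i-1}-g_i}{g_i}\Big\}+\min\Big\{1,\frac{\zeta2^{-i}}{g}\Big\}\Big).$$
The first minimum is at most $\log_2(g_{i-1}/g_i)$, which telescopes. The second sums to at most $2+\log_2(\zeta/g)$. This proves (b).

(c) Let $\Delta_1,\Delta_2$ be the differences of $s_1,s_2$ between $\epsilon$ and another string $\epsilon'$. Bayes' formula and $|Z+w|^2\ge|w|^2/2-|Z|^2$ give, for $|\xi|\le\gamma_*$,
$$H(\epsilon|Y)\le2+\mathbb E_\epsilon\ln\sum_{\epsilon'}\exp\Big(-\frac{|\xi\Delta_1+\Delta_2|^2}{2\gamma_*^2}\Big).$$
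For $\epsilon'\ne\epsilon$, the summand has mean over $\xi$ at most $2\pi\Gamma/|\Delta_1|^2$. The $\Delta_1$ are distinct Gaussian integers of modulus at most $c2^m$, so these means sum to at most $c\Gamma m$. With $q=\Pr(|\xi|\le\gamma_*)$, Jensen's inequality bounds the left side of (c) by $2+q\ln(1+c\Gamma m/q)$, which suffices. □

### B. The scheme

If $\sigma^2P<64$, then $\ell$ is bounded and Theorem 1 suffices. Otherwise take $m=\lfloor\log_4(\sigma^2P/4)\rfloor$ and $\gamma_*=\sigma^{-1/2}$. Note that $|\ln m-\ell|\le c$.

The UTs take turns as the *favored* user. When UT $k$ is favored, let $\mathbf v_1$ be its unit ZF beam. Let $\mathbf v_0$ be the normalized projection of the first coordinate vector onto $\mathbf v_1^\perp$. The private signal for UT $k$ is
$$\mathbf v_1\frac{s_1+w}\sigma+\mathbf v_0s_2,\qquad w\sim\mathcal{CN}(0,1).$$
Its power is at most $2\cdot4^m/\sigma^2\le P/2$. A common symbol $V\sim\mathcal{CN}(0,P/2)$ is added on the first antenna.

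Let $I_1$ and $I_0$ be the values of $I(\epsilon,w;y\,|\,V,\text{channel})$ at the favored UT and at any other UT. By the chain rule, the information about $V$ at these UTs is at least $\ln P-c-I_1$ and $\ln P-c-I_0$.

One common codeword spans all turns. Every UT decodes it at rate $\ln P-c-(I_1+(M-1)I_0)/M$, and then decodes its private message at rate $I_1/M$. If the common rate is negative, we omit $V$. In either case,
$$C\ge\ln P+\frac{M-1}M(I_1-I_0)-c.\tag{3}$$

For a given UT, put $\alpha=\mathbf h^{\mathsf H}\mathbf v_1/\sigma$, $\beta=\mathbf h^{\mathsf H}\mathbf v_0$ and $\xi=\alpha/\beta$. After removing $V$ and dividing by $\alpha$, the UT sees $s_1+s_2/\xi$ in Gaussian noise of variance $1+|\alpha|^{-2}$. Also $I(w;y|\epsilon,V)=\ln(1+|\alpha|^2)$. Hence
$$\Phi(\xi)+\ln|\alpha|^2\le I(\epsilon,w;y|V)\le\Phi(\xi)+\ln(1+|\alpha|^2).$$

*Favored UT.* Here $\alpha\sim\mathcal{CN}(0,\sigma^{-2})$ and $\beta\sim\mathcal{CN}(0,1)$ are independent. So $\xi$ has density at most $\sigma^2/\pi$, the variable $\ln|\xi|$ has density at most $1/2$, and $\Pr(|\xi|\le\gamma_*)=\sigma/(1+\sigma)$. Lemma 1(b) and (c) give
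$$I_1\ge m\ln4+a-\frac\sigma{1+\sigma}\ln m-c .$$

*Other UTs.* Here $\alpha\sim\mathcal{CN}(0,1)$ is independent of $\beta$. The choice of $\mathbf v_0$ gives $|\hat{\mathbf h}^{\mathsf H}\mathbf v_0|\ge|\hat h_1|$, where $\hat h_1$ is the first entry of $\hat{\mathbf h}$. Averaging first over the error and then over $\hat h_1$ yields
$$\mathbb Ee^{-\lambda|\beta|^2}\le\frac1{1+\lambda}\qquad(\lambda>0).$$
Together with $\mathbb E|\beta|^2\le M$, this implies $\mathbb E\big|\ln|\beta|\big|\le c$. It also gives $\Pr(|\xi|\le\gamma_*)=1-\mathbb Ee^{-\gamma_*^2|\beta|^2}\ge1/(1+\sigma)$. By Lemma 1(a),
$$I_0\le m\ln4-\frac1{1+\sigma}\ln m+c .$$

Substituting into (3) and using (2) proves the theorem. □

## Appendix III: Two Entropy Inequalities

Call a random vector $\mathbf h$ *$\Lambda$-regular* if its density is at most $\Lambda$ times a $\mathcal{CN}(\hat{\mathbf h},\sigma^2\mathbf I)$ density, for some $\hat{\mathbf h}$.

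Let $X^n$ take finitely many values in $(\mathbb C^M)^n$. Let $\mathbf h_1,\dots,\mathbf h_n$ be independent of each other and of $X^n$, with $\mathbf h_t$ being $\Lambda_t$-regular. Put $Y_t=\mathbf h_t^{\mathsf H}X_t+Z_t$, with unit noise. Write $Y^\tau$ for $Y$ with independent Gaussian noise added to bring the noise variance to $e^\tau$.

Let $X'$ be a conditionally independent copy of $X$ given $(\mathbf h^n,Y^n)$, called the *posterior copy*. Define
$$J_t=\big\lfloor\ln(1+\sigma^2\|X_t-X_t'\|^2)\big\rfloor .$$
The triples $(X,\mathbf h,Y)$ and $(X',\mathbf h,Y)$ have the same law. Hence $X'$ is independent of $\mathbf h$, and
$$\mathbb E|\mathbf h_t^{\mathsf H}(X_t-X'_t)|^2\le4,\qquad\mathbb EJ_t\le\ln(1+4\sigma^2\mathbb E\|X_t\|^2).\tag{4}$$
We use the variational inequality $\mathbb E_\mu f\le D(\mu\|\nu)+\ln\mathbb E_\nu e^f$.

**Lemma 2.** Let $\tau\ge a$ and $\tilde Y_t=\mathbf g_t^{\mathsf H}X_t+e^{\tau/2}\tilde Z_t$, with $\mathbf g^n$ independent of $X^n$ and independent unit Gaussian noise $\tilde Z_t$. For every probability mass function $Q$ on $\{0,1,\dots\}$,
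$$I(X;\tilde Y|\mathbf g)\le I(X;Y|\mathbf h)+\sum_t\mathbb E\Big[\ln\frac1{Q(J_t)}-\min(J_t,\tau-a)+\ln\Lambda_t+\ln(1+\|\mathbf g_t\|^2)+5\Big].$$

*Proof:* Data processing and the independence properties above give
$$I(X;Y|\mathbf h)\ge I(X;X'|\mathbf h)=I(X;X')+I(X,X';\mathbf h)\ge I(X;X')+\sum_tI(X,X';\mathbf h_t).$$
For fixed $\Delta$, we have $\mathbb Ee^{-|\mathbf h_t^{\mathsf H}\Delta|^2}\le\Lambda_t/(1+\sigma^2\|\Delta\|^2)$. The variational inequality and (4) then give
$$I(X,X';\mathbf h_t)\ge\mathbb EJ_t-\ln\Lambda_t-4 .$$

We may take $(\mathbf g,\tilde Z)$ independent of $(X,X')$. Then
$$I(X;\tilde Y|\mathbf g)\le I(X;X')+\sum_t\Big[h(\tilde Y_t-\mathbf g_t^{\mathsf H}X'_t\,|\,\mathbf g_t)-\ln(\pi e\,e^\tau)\Big].$$
Condition on $J_t$ and apply the Gaussian maximum-entropy bound. The $t$-th bracket is at most
$$H(J_t)+\mathbb E\ln\big(1+\|\mathbf g_t\|^2e^{J_t+1+a-\tau}\big)\le\mathbb E\Big[\ln\frac1{Q(J_t)}+(J_t+a-\tau)^++1+\ln(1+\|\mathbf g_t\|^2)\Big].$$
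Subtracting the two estimates proves the lemma. □

Take $\tau=a$ and $Q(j)\propto e^{-j/L}$, for which $\ln(1/Q(j))\le\ln(1+L)+j/L$. Lowering the noise variance of $\tilde Y$ from $e^a$ to $1$ adds at most $a$ per symbol. Thus, for two receivers with equal noise variances,
$$I(X;\tilde Y|\mathbf g)\le I(X;Y|\mathbf h)+\sum_t\Big[a+\ell+\ln\Lambda_t+\mathbb E\ln(1+\|\mathbf g_t\|^2)+\frac{\ln(1+4\sigma^2\mathbb E\|X_t\|^2)}L+c\Big].\tag{5}$$
By rescaling $X_t$, this holds for any shared noise variances of at least $1$, which may depend on $t$.

**Lemma 3.** Let $n=1$ and $\tau\ge a$, and put
$$\psi(j)=\min(j,\tau)-\min\{2\ln(1+j),\ \ln(2+\tau+\ell)\}.$$
Then
$$I(X;Y|\mathbf h)-I(X;Y^\tau|\mathbf h)\ge\mathbb E[\psi(J)-J/L]-\ln\Lambda-\mathbb E\ln(1+\|\mathbf h\|^2)-c .$$

*Proof:* Let $\mu$ be the law of $X$. Put $s=e^\tau$, $\theta=1/(2+\tau+\ell)$ and $K(w)=(1+|w|^2)^{-2}$. Then $\int_{\mathbb C}K=\pi$ and $K(w+w')\ge K(w)K(w')/4$.

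For $x$ in the support of $\mu$, write $\Delta=x-x'$. Say that $x'$ is in *shell $j$* if $\lfloor\ln(1+\sigma^2\|\Delta\|^2)\rfloor=j$. Define
$$p(x,\mathbf h)=\sum_{x'}\mu(x')K\big(\mathbf h^{\mathsf H}\Delta/\sqrt s\big),\qquad \mathcal E(x)=s\sum_{x'}\mu(x')(1+\sigma^2\|\Delta\|^2)^{-1-1/L},$$
$$f_j(x,\mathbf h)=\min(e^j,s)\,e^{-j/L}\sum_{x'\in\text{shell }j}\mu(x')e^{-|\mathbf h^{\mathsf H}\Delta|^2},\qquad\tilde p=\sum_j\big((1+j)^{-2}+\theta\big)f_j .$$

*Step 1: reduction to a ratio.* Bound $h(Y^\tau|\mathbf h)$ by the cross entropy against the density $\sum_{x'}\mu(x')K((y-\mathbf h^{\mathsf H}x')/\sqrt s)/(\pi s)$. This gives
$$I(X;Y^\tau|\mathbf h)\le-\mathbb E\ln p+c .$$
Next apply the variational inequality to the law of $X'$ given $(X,\mathbf h)$, with reference measure $\mu$ and function $\psi(J)-J/L-|\mathbf h^{\mathsf H}\Delta|^2$. The mean divergence is $I(X;X'|\mathbf h)\le I(X;Y|\mathbf h)$. By (4),
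$$\mathbb E[\psi(J)-J/L]-4\le I(X;Y|\mathbf h)+\mathbb E\ln\tilde p .$$
It remains to bound $\mathbb E\ln(\tilde p/p)$. Put
$$S=\sum_j(1+j)^{-2}\frac{f_j}p+\theta\,\mathcal E^{-\theta}\sum_jf_j\,p^{\theta-1}.$$
Then $\tilde p/p\le S\,(1+\mathcal E/p)^\theta$.

*Step 2: $\mathbb ES\le c\Lambda$.* Fix $x$ and a cube of side $\sigma$ in $\mathbb C^M$, and let $\langle\cdot\rangle$ denote the Lebesgue average over $\mathbf h$ in this cube. Let $\delta_j$ be the largest number $\sigma2^{-i}$, $i\ge0$, with $\delta_j^2\le\sigma^2\min(1,se^{-j})$. Divide the cube into *$j$-cells* of side $\delta_j$. These partitions are nested.

Define
$$A_j(\mathbf h)=e^{-j/L}\sum_{x'\in\text{shell }j}\mu(x')\inf_{\mathbf h'}K\big(\mathbf h'^{\mathsf H}\Delta/\sqrt s\big),$$
where the infimum is over the $j$-cell containing $\mathbf h$. Then $\sum_jA_j\le p$, and $A_0,\dots,A_j$ are constant on each $j$-cell.

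We need one elementary bound. If $0\le G\le1$, the average of $G(\mathbf h^{\mathsf H}\Delta)$ over a cube of side $\delta$ is at most
$$\min\Big\{1,\ \frac{M\int_{\mathbb C}G}{\delta^2\|\Delta\|^2}\Big\}.\tag{6}$$
To see this, integrate over the coordinate in which $\Delta$ is largest.

For $x'$ in shell $j$, the quantity $\mathbf h^{\mathsf H}\Delta/\sqrt s$ varies by at most $c$ on a $j$-cell. So $K(\mathbf h^{\mathsf H}\Delta/\sqrt s)$ is within a constant factor of its infimum there. Also,
$$e^{-|w|^2}\le cK(w/\sqrt s)\,e^{-|w|^2/2},\qquad1+\delta_j^2\|\Delta\|^2\ge\tfrac14\min(e^j,s).$$
By (6), the average of $f_j$ over each $j$-cell is at most $cA_j$. This gives $\langle f_j/p\rangle\le c$. It also gives
$$\theta\sum_j\langle f_jp^{\theta-1}\rangle\le c\Big\langle\theta\sum_jA_j(A_0+\dots+A_j)^{\theta-1}\Big\rangle\le c\Big\langle\Big(\sum_jA_j\Big)^\theta\Big\rangle\le c\,\mathcal E^\theta .$$
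The middle inequality compares the sum with $\int\theta u^{\theta-1}du$. The last uses concavity and $\langle\sum_jA_j\rangle\le c\,\mathcal E$, which follows from (6) with $\delta=\sigma$ and $G(w)=K(w/\sqrt s)$.

Thus $\langle S\rangle\le c$ on every cube. Over a grid of such cubes, the suprema of the density of $\mathbf h$ sum to at most $c\Lambda\sigma^{-2M}$. Hence $\mathbb ES\le c\Lambda$.

*Step 3: the ratio $\mathcal E/p$.* Fix $\mathbf h$, and put $y=\mathbf h^{\mathsf H}x/\sqrt s$ and $y'=\mathbf h^{\mathsf H}x'/\sqrt s$. Since $s\sigma^2\ge1$,
$$\mathcal E(x)\le s(1+\|\mathbf h\|^2)^2\sum_{x'}\mu(x')(1+|y-y'|^2)^{-1-1/L}.$$
Partition $\mathbb C$ into unit squares. Then $p(x,\mathbf h)$ is at least $1/9$ of the probability that $y'$ lies in the same square as $y$. For every $y'$, the suprema of $(1+|y-y'|^2)^{-1-1/L}$ over the squares sum to at most $cL$. Averaging over $X$ one square at a time gives
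$$\mathbb E_X[\mathcal E/p]\le c\,sL(1+\|\mathbf h\|^2)^2.$$
By Jensen's inequality and the choice of $\theta$,
$$\theta\,\mathbb E\ln(1+\mathcal E/p)\le c+\mathbb E\ln(1+\|\mathbf h\|^2).$$
Together with $\mathbb E\ln S\le\ln(c\Lambda)$, this completes the proof. □

## Appendix IV: Proof of Theorem 3

If $\sigma^2P<1$, the single-user bounds give $C\le M\ln(1+P)+c\le C_0+c$. Assume $\sigma^2P\ge1$, and set
$$b=(M-1)\ell+\ln(1+\ell),\qquad\tau=a+[b-a]^+/M .$$

Fix a code of length $n$. All mutual informations below are conditioned on the estimates and the channels. For a set $U$ of messages, let
$$F_k(\tau|U)=\tfrac1nI(X;Y_k^\tau|U),\qquad\rho_k(U)=F_k(0|U)-F_k(\tau|U)=\tfrac1nI(X;Y_k|Y_k^\tau,U).$$
We have $0\le\rho_k(U)\le\tau$, and $\rho_k(U)$ does not increase when $U$ is enlarged.

**The key inequality.** We claim that for all $j$, $k$ and $U$,
$$F_j(\tau|U)\le F_k(0|U)+\frac{\rho_k(U)}{M-1}+c.\tag{7}$$

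Condition on $(U,\hat{\mathbf H}^n)$, and form the posterior copy and the $J_t$ for UT $k$. Its channels are $1$-regular. By (4) and the power constraint, $\frac1n\sum_t\mathbb EJ_t\le L+\ln4$.

Let $T_t$ consist of $U$, $\hat{\mathbf H}^n$, and the channels and outputs of UT $k$ at all times other than $t$. The chain rule and the fact that conditioning reduces entropy give
$$n\rho_k(U)\ge\sum_tI(X_t;Y_{k,t}\,|\,Y_{k,t}^\tau,\mathbf h_{k,t},T_t).\tag{8}$$
Given $T_t$, the channel $\mathbf h_{k,t}$ is $1$-regular and independent of $X_t$. Moreover, $X'_t$ is exactly the single-letter posterior copy of $X_t$. So Lemma 3 applies to each term of (8), *with the same $J_t$ as in Lemma 2*. Therefore
$$\rho_k(U)\ge\frac1n\sum_t\mathbb E\psi(J_t)-c.\tag{9}$$

Now apply Lemma 2 with $Q(i)=e^{-w(i)}/\Xi$, where
$$w(i)=\min(i,\tau-a)+\frac{\psi(i)}{M-1}+\frac iL,\qquad\Xi=\sum_{i\ge0}e^{-w(i)} .$$
By (9), this proves (7) provided that $\Xi\le c$.

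For $i\le\tau$, we have $w(i)\ge(i-2\ln(1+i))/(M-1)$. These terms contribute at most $c$ to $\Xi$.

For $i>\tau$, put $A=\max(a,b)$. Then $M\tau-(M-1)a=A$ and $\tau\le A$. Since $x-\ln(2+x+\ell)$ is increasing for $x\ge0$,
$$w(i)-\frac iL\ge\frac{A-\ln(2+A+\ell)}{M-1}\ge\frac{b-\ln(2+b+\ell)}{M-1}\ge\ell-c .$$
These terms contribute at most $c\,e^{-\ell}(1+L)\le c$. This proves (7).

**The sum rate.** Label the UTs so that $\rho_M(W_M)=\max_k\rho_k(W_k)$, and write $W^k=(W_1,\dots,W_k)$. We omit terms that vanish as $n\to\infty$. Fano's inequality and the independence of the messages give
$$R_k\le\tfrac1nI(W_k;Y_k^\tau)+\tau-\rho_k(W_k)\le F_k(\tau|W^{k-1})-F_k(\tau|W^k)+\tau-\rho_k(W_k).\tag{10}$$
For $k<M$, use $\rho_k(W_k)\ge\rho_k(W^k)$ to obtain
$$R_k\le\tau+F_k(\tau|W^{k-1})-F_k(0|W^k).$$
Adding these bounds to (10) for $k=M$ yields
$$\sum_kR_k\le M\tau+F_1(\tau)+\sum_{k<M}\big[F_{k+1}(\tau|W^k)-F_k(0|W^k)\big]-\rho_M(W_M).$$
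By (7), each bracket is at most $\rho_M(W_M)/(M-1)+c$. The $\rho$ terms therefore cancel.

Finally, $F_1(\tau)\le\ln(1+Pe^{-\tau})+\ln(1+M)$, and $e^\tau\le L/\sigma^2\le2P$. Hence $\sum_kR_k\le\ln P+(M-1)\tau+c$. By (2), this is the claimed bound. □

## Appendix V: Proof of Theorem 4

Constants in this appendix may depend on $\sigma$. Note that $\ell=\ln\ln P+o(1)$.

### A. Converse

Take $\tau=\ell^2$, with $P$ large enough that $\tau\ge a$. We may assume $R_1+R_2\ge\ln P$.

Capacity depends only on the marginal channels. We may therefore couple $\mathbf h_{1,t}$ and $\mathbf h_{2,t}$, given $\hat{\mathbf H}_t$, so that they are parallel except on an event $B_t$ of probability $d_t=d(\hat{\mathbf H}_t)$. Given $\hat{\mathbf H}_t$ and $B_t$, each channel is $(1/d_t)$-regular.

Let $J_{k,t}$ come from the posterior copy at UT $k$ given $W_k$, and define
$$\omega_k=\frac1n\sum_t\Pr(B_t,\ J_{k,t}>\tau).$$

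*Step 1: the gain is at most $\ell\omega_k$.* Fano's inequality gives
$$R_1+R_2\le\ln P+c+F_2(0|W_1)-F_1(0|W_1).$$
At the times when the channels are parallel, replace the output of UT 2 by that of UT 1. This costs at most $\mathbb E\ln(1+\|\mathbf h_2\|^2/\|\mathbf h_1\|^2)\le c$ per symbol.

Condition on the set of these times and on their channels and outputs. Apply Lemma 2 to the remaining times, with noise level $a$ for UT 2. The posterior copy is unchanged by this conditioning. Take $Q$ to be the equal mixture of the uniform law on $\{0,\dots,\lfloor\tau\rfloor\}$ and the law proportional to $e^{-j/L}$. Since $d_t\ln(1/d_t)\le1$, we obtain, for $k=1$ and symmetrically for $k=2$,
$$R_1+R_2\le\ln P+\ell\,\omega_k+O(\ln\ell).\tag{11}$$

*Step 2: large $J$ forces interference.* Let $r_{k,t}$ be the $t$-th term of (8) with $U=W_k$, viewed as a function of $T_t$. Let $r^B_{k,t}$ be the same quantity with the law of $\mathbf h_{k,t}$ conditioned on $B_t$.

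Lemma 3 bounds $r^B_{k,t}$ below by $\tau\Pr(J_{k,t}>\tau\,|\,B_t,T_t)-O(\ln\ell)$. Two uses of (5), with $n=1$ and noise variances $1$ and $e^\tau$, give $r^B_{k,t}\le r_{k,t}+2\ell$. Both statements hold up to the error terms displayed in Lemma 3 and (5). After multiplication by $d_t$, these errors have bounded mean when averaged over $t$. Hence
$$\tau\omega_k\le\frac1n\sum_t\mathbb E[d_tr_{k,t}]+O(\ell).\tag{12}$$

*Step 3: the two interference terms share the same levels.* Fix $\lambda\in(0,1)$. Let $Y_k^\lambda$ have noise variance $e^\tau$ at the times with $d_t>\lambda$, and variance $1$ otherwise. Put $\rho_k^\lambda=\frac1nI(X;Y_k|Y_k^\lambda,W_k)$. As in (8),
$$\rho_k^\lambda\ge\frac1n\sum_t\mathbb E\big[\mathbf 1\{d_t>\lambda\}\,r_{k,t}\big].$$
As in (10), and then by (5),
$$\begin{aligned}R_2&\le\tfrac1nI(X;Y_2^\lambda|W_1)+\tau\Pr(d>\lambda)-\rho_2^\lambda\\&\le F_1(0|W_1)-\rho_1^\lambda+\tau\Pr(d>\lambda)-\rho_2^\lambda+O(\ell).\end{aligned}$$
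Add $R_1\le\ln P+c-F_1(0|W_1)$ and use $R_1+R_2\ge\ln P$. This gives
$$\rho_1^\lambda+\rho_2^\lambda\le\tau\Pr(d>\lambda)+O(\ell),$$
uniformly in $\lambda$. Integrating over $\lambda$ and using (12) yields $\omega_1+\omega_2\le D(\sigma)+O(1/\ell)$. Averaging (11) over $k$ gives
$$C\le\ln P+\tfrac12D(\sigma)\,\ell+O(\ln\ell).$$

### B. Achievability

A *cap* is a set of lines of the form $\{|\mathbf h^{\mathsf H}\mathbf v_1|\le|\mathbf h^{\mathsf H}\mathbf v_0|\}$, with $\mathbf v_0,\mathbf v_1$ nonzero and orthogonal. Caps are the closed discs of the Riemann sphere.

Suppose UT 1 is favored, and fix $\eta>0$. The laws $\nu_1,\nu_2$ have continuous densities. By Vitali's covering theorem, the open set on which $\nu_2$ has the larger density can be approximated in measure by finitely many disjoint caps. These can be taken from a fixed countable family.

We can therefore split the values of $\hat{\mathbf H}$ into finitely many classes, each assigned a finite union $\Omega$ of disjoint caps, such that
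$$\mathbb E[\nu_2(\Omega)-\nu_1(\Omega)]\ge D(\sigma)-\eta .$$
One class may have $\Omega=\emptyset$, and no private signal is sent on it. From now on, constants may also depend on $\eta$.

On a class with $r\ge1$ caps, take $r$ independent copies of the constellation, with $\gamma_*=1$ and $rm\ln4=\ln P-O(1)$. Send the private signal
$$\sum_{q=1}^r2^{(q-1)m}\big(\mathbf v_1^qs_1^q+\mathbf v_0^qs_2^q\big),$$
with $m$ chosen so that its power is at most $P/2$.

Put $\alpha_q=\mathbf h^{\mathsf H}\mathbf v_1^q$ and $\xi_q=\alpha_q/\mathbf h^{\mathsf H}\mathbf v_0^q$. Given the class, the density of $\mathbf h$ is bounded by a multiple of the $\mathcal{CN}(0,\mathbf I)$ density. So $\xi_q$ and $\ln|\xi_q|$ have bounded densities, and all logarithmic error terms below are integrable.

Remove $V$ and the copies above $q$, and divide by $2^{(q-1)m}\alpha_q$. What remains is $u+N$, where $u=s_1^q+s_2^q/\xi_q$. The disturbance $N$ is independent of $u$ and has second moment $\Sigma_q\le c(1+\|\mathbf h\|^2)/|\alpha_q|^2$. For an independent $Z\sim\mathcal{CN}(0,1)$,
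$$I(u;u+N)\ge\Phi(\xi_q)-\ln(1+\Sigma_q),\qquad h(u+N)\le\Phi(\xi_q)+\ln\pi e+\ln(1+\Sigma_q).\tag{13}$$
The first bound follows from $I(u;u+Z\,|\,u+N)\le\ln(1+\Sigma_q)$. The second follows from $h(u+N)\le h(u+Z)+I(N;N+Z)$.

At the favored UT, apply the chain rule from $q=r$ down to $q=1$. The first bound in (13) and Lemma 1(b) and (c) show that the private information on this class is at least
$$rm\ln4-\Pr(\mathbf h_1\in\Omega\mid\text{class})\ln m-O(1).$$

At the other UT, suppose that $\mathbf h_2$ lies in cap $q$. The copies above $q$ have entropy $(r-q)m\ln4$. Bound the remaining output entropy by the second inequality in (13) and Lemma 1(a). Outside $\Omega$, use the total entropy $rm\ln4$. The private information on this class is then at most
$$rm\ln4-\Pr(\mathbf h_2\in\Omega\mid\text{class})\ln m+O(1).$$

Since $\ln m=\ell+O(1)$ on each class, $I_1-I_0\ge(D(\sigma)-\eta)\ell-O(1)$. The scheme is symmetric when UT 2 is favored, so (3) applies. Letting $P\to\infty$ and then $\eta\to0$ completes the proof. □
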